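# A short proof of the Cauchy filtrations for the rook, partial transformation and full transformation monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maliakas and Stergiopoulou found characteristic-free filtrations of the orbit harmonics quotients of three transformation monoids. We give a short, self-contained proof. We substitute $X=YZ^{\mathsf T}$, filter by top terms, and discard the weights that have a repeated index. The filtrations are obtained with no straightening law, standard basis theorem, RSK identity or dimension count. The only result quoted is the Cauchy–Binet formula. The proof works over every field and gives equivariance under larger monoids.

## 1. The theorem

Let $k$ be any field and let $m,n,r$ be positive integers. Put
$$V=k^m,\qquad W=k^n,\qquad U=V/k(e_1+\dots+e_m).$$
Let $X=(x_{ij})$ be an $m\times n$ matrix of variables. Identify $P=k[X]$ with $\operatorname{Sym}(V\otimes W)$ by $x_{ij}=e_i\otimes e_j$. The product $M_m\times M_n$ of the full matrix monoids acts on $P$.

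The monoid $\mathcal{PT}_n$ consists of the $n\times n$ zero-one matrices with at most one $1$ in each column. Its submonoid $\mathcal{IS}_n$ consists of those that also have at most one $1$ in each row. Its submonoid $\mathcal T_n$ consists of those with exactly one $1$ in each column. Define three ideals of $P$:

- $J(\mathcal{PT})$ is generated by all products $x_{ij}x_{i'j}$, squares included.
- $J(\mathcal{IS})$ is generated by $J(\mathcal{PT})$ and all products $x_{ij}x_{ij'}$.
- $J(\mathcal T)$ is generated by $J(\mathcal{PT})$ and the column sums $\sum_i x_{ij}$.

Let $\lambda$ be a partition with transpose $\lambda'$. As in [ABW], the Schur module $L_{\lambda'}(V)$ is the image of the map
$$\Lambda^{\lambda'_1}V\otimes\Lambda^{\lambda'_2}V\otimes\cdots\longrightarrow \operatorname{Sym}^{\lambda_1}V\otimes\operatorname{Sym}^{\lambda_2}V\otimes\cdots\tag{1}$$
that antisymmetrizes in the columns of the diagram of $\lambda$ and then multiplies along its rows.

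The module $L_{\lambda'}(W)$ is graded by *weight*, the vector in $\mathbb N^n$ counting the occurrences of $e_1,\dots,e_n$. For a weight-graded space $M$, let $M''$ be the sum of the components whose weight has an entry at least $2$. An element of $\mathcal{PT}_n$ sends each basis vector to a basis vector or to zero. So it sends a monomial with a repeated index to another such monomial or to zero. Hence
$$\mathcal R(n)^\lambda=L_{\lambda'}(W)/L_{\lambda'}(W)''$$
is a $\mathcal{PT}_n$-module. For infinite $k$, our weight components are the weight spaces of the diagonal torus, so this is the module of [MS, Definition 4.1].

**Theorem.** *Each of the modules in* (a)–(c) *has a filtration with the stated quotients, one for each partition $\lambda\vdash r$. Some quotients may be zero.*

(a) *The $\mathcal{PT}_m\times\mathcal{PT}_n$-module $(P/J(\mathcal{IS}))_r$, with quotients $\mathcal R(m)^\lambda\otimes\mathcal R(n)^\lambda$.*

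(b) *The $M_m\times\mathcal{PT}_n$-module $(P/J(\mathcal{PT}))_r$, with quotients $L_{\lambda'}(V)\otimes\mathcal R(n)^\lambda$.*

(c) *The $\mathfrak S_m\times\mathcal{PT}_n$-module $(P/J(\mathcal T))_r$, with quotients $L_{\lambda'}(U)\otimes\mathcal R(n)^\lambda$.*

(d) *If $m=n$ and $\mathcal Z\in\{\mathcal{IS},\mathcal{PT},\mathcal T\}$, then $J(\mathcal Z)=\operatorname{gr}\mathbf I(\mathcal Z_n)$, the ideal generated by the top-degree forms of the polynomials vanishing on $\mathcal Z_n$. Thus* (a)–(c) *describe the three orbit harmonics quotients.*

### Previous work

The theorem is due to Maliakas and Stergiopoulou [MS, Theorem 1.2 and §5.4], who were motivated by work of Rhoades [Rh] on permutation matrices. They state it for infinite fields and for the submonoids $\mathcal{IS}_m\times\mathcal{IS}_n$, $GL_m\times\mathcal{PT}_n$ and $\mathfrak S_m\times\mathcal T_n$. Theirs is the only earlier proof I know. It uses:

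1. the characteristic-free Cauchy filtration of $P$, quoted from [ABW];
2. the standard basis theorem and straightening law for Schur modules, also quoted;
3. a presentation of $L_\lambda(U)$, and determinant expansions proving membership in the ideals;
4. the Hilbert functions of the three quotients, compared with the RSK identities for $r!$ and $m^r$.

The Cauchy filtration is itself usually proved by straightening products of minors [DRS, DKR, DEP, ABW]. Swan [S] gives a particularly short proof of that straightening law.

### What is new

The contribution is the proof. Section 5 deduces (a)–(c) from the Cauchy filtration by exactness alone, which removes items 2–4. Sections 3 and 4 prove item 1 from scratch, without using any relation among products of minors. The extension to finite fields and larger monoids needs no extra argument.

Several ingredients have precedents.

- Swan [S, §5] uses the substitution $X=YZ^{\mathsf T}$ and Cauchy–Binet to prove linear independence of standard monomials, and proves spanning by straightening. Here an invariance property of the same substitution takes the place of straightening.
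- Filtering by highest weights is the idea behind the Grosshans filtration [G].
- The statements of Lemma 1 and Proposition 2 are classical. The first says that highest weights of $GL_2$ are dominant. For the second and its leading-monomial form, see [P, Chapter 13] and [MiS, Theorem 14.11].
- To my recollection, finding generators of vector invariants through their leading monomials goes back to Richman [Ri]. I claim no priority for that method.

## 2. Notation

Put $N=\max(m,n,r)$. Let $Y=(y_{ic})$ be an $m\times N$ matrix of variables, with columns $y_1,\dots,y_N$. The *shape* of a monomial is the vector $\alpha\in\mathbb N^N$ of its degrees in these columns. The component of shape $\alpha$ is
$$k[Y]_\alpha=\operatorname{Sym}^{\alpha_1}V\otimes\dots\otimes\operatorname{Sym}^{\alpha_N}V.$$

For nonempty $I\subseteq\{1,\dots,m\}$, the *flag minor* $[I]_Y$ is the minor of $Y$ on the rows $I$ and the first $|I|$ columns. Let $E_\alpha(Y)$ be the span of the products of flag minors whose total shape is $\alpha$.

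The shape of such a product is always a partition. It equals $\lambda$ exactly when the factors have sizes $\lambda'_1,\lambda'_2,\dots$ in some order. The map (1) sends a tensor product of basis wedges $e_{I_1}\otimes e_{I_2}\otimes\cdots$ to $[I_1]_Y[I_2]_Y\cdots$. Therefore
$$E_\lambda(Y)=L_{\lambda'}(V)\ \text{ for partitions }\lambda,\qquad E_\alpha(Y)=0\ \text{ for all other }\alpha.\tag{2}$$

Let $s$ be a new variable. For $1\le c<N$, let $\sigma_c:k[Y]\to k[Y,s]$ be the substitution
$$y_{c+1}\mapsto y_{c+1}+s\,y_c$$
that fixes the other columns. Call $g$ *invariant* if $\sigma_cg=g$ for all $c$. Flag minors are invariant, because $\sigma_c$ either leaves the submatrix alone or performs a column operation inside it.

## 3. Invariants

**Lemma 1.** *If $\sigma_cg=g$, then every monomial of $g$ has degree in $y_{c+1}$ at most its degree in $y_c$.*

*Proof.* Write $u=y_c$, $v=y_{c+1}$ and $g=g(u,v)$, treating the other variables as coefficients. The substitution $\sigma_c$ preserves bidegree in $(u,v)$ if $s$ is given bidegree $(-1,1)$. So we may assume that $g$ is nonzero and bihomogeneous, say of bidegree $(a,b)$.

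In the identity $g(u,v)=g(u,v+su)$, replace $u$ by $u+tv$ and $s$ by $-t^{-1}$, where $t$ is a new variable. This gives
$$g(u+tv,\,v)=g(u+tv,\,-t^{-1}u)=t^{a-b}\,g(v+t^{-1}u,\,-u).$$
On the left, the coefficient of $t^0$ is $g\neq0$. On the right, every exponent of $t$ is at most $a-b$. Hence $b\le a$. ∎

**Proposition 2.** *Every invariant is a polynomial in the flag minors. Thus the invariants in $k[Y]_\alpha$ form the space $E_\alpha(Y)$.*

*Proof.* Order the variables row by row,
$$y_{11}<y_{12}<\dots<y_{1N}<y_{21}<\dots<y_{mN}.$$
Order monomials lexicographically, comparing exponents of the largest variable first. For $I=\{i_1<\dots<i_d\}$, the leading monomial of $[I]_Y$ is $y_{i_11}\cdots y_{i_dd}$.

Let $g\ne0$ be invariant, with leading monomial $\mu=\prod y_{ic}^{a_{ic}}$. We claim that
$$\sum_{i\le p}a_{i,c+1}\ \le\ \sum_{i<p}a_{ic}\qquad(1\le p\le m,\ \ 1\le c<N).\tag{3}$$

Fix $p$ and $c$. The substitution $\sigma_c$ changes a variable only by adding a multiple of a smaller one. So if $\sigma_c$ fixes a polynomial, it also fixes the coefficient of the highest power of its largest variable. Apply this repeatedly to $g$ to remove all variables larger than $y_{p,c+1}$. We obtain a polynomial $h$ fixed by $\sigma_c$, whose leading monomial is $\mu$ with those variables deleted. In particular, $h$ has degree $a_{p,c+1}$ in $y_{p,c+1}$.

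Let $h_0$ be the part of $h$ of total degree $a_{pc}+a_{p,c+1}$ in the two variables $y_{pc},y_{p,c+1}$. It contains the leading monomial of $h$. It is fixed by $\sigma_c$, which preserves this degree. In each monomial of $h_0$ the exponent of $y_{p,c+1}$ is at most $a_{p,c+1}$, so $y_{pc}^{a_{pc}}$ divides $h_0$.

The quotient $h_0/y_{pc}^{a_{pc}}$ is again fixed by $\sigma_c$. Its leading monomial has degree $\sum_{i<p}a_{ic}$ in $y_c$ and degree $\sum_{i\le p}a_{i,c+1}$ in $y_{c+1}$. Lemma 1 now gives (3).

For each $c$, list the row indices of the column-$c$ variables of $\mu$, with multiplicity, as
$$i(c,1)\le i(c,2)\le\cdots.$$
If $i(c+1,q)$ exists and equals $p$, then the left side of (3) is at least $q$. Hence $i(c,q)$ exists and is smaller than $p$. So we may put $I_q=\{i(1,q)<i(2,q)<\cdots\}$, and $\mu$ is the leading monomial of $\prod_q[I_q]_Y$.

Subtracting a scalar multiple of this product from $g$ leaves zero or an invariant with smaller leading monomial. Since the monomials are well ordered, induction finishes the proof. ∎

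## 4. The filtration of the polynomial ring

The ring $P$ has two weight gradings. The *left weight* of a monomial counts its indices $i$, and the *right weight* counts its indices $j$. Likewise $L_{\lambda'}(V)\otimes L_{\lambda'}(W)$ has a left weight from $V$ and a right weight from $W$.

**Proposition 3.** *The $M_m\times M_n$-module $P_r$ has a filtration with quotients $L_{\lambda'}(V)\otimes L_{\lambda'}(W)$, one for each $\lambda\vdash r$. The terms are graded by both weights, and the isomorphisms preserve both weights.*

*Proof.* Let $Z=(z_{jc})$ be an $n\times N$ matrix of variables, playing for $W$ the role that $Y$ plays for $V$. Define an algebra map $\pi:P\to k[Y]\otimes k[Z]$ by
$$X\longmapsto YZ^{\mathsf T}=\sum_{c=1}^N y_cz_c^{\mathsf T}.$$
It commutes with $M_m\times M_n$ and preserves both weights. It is injective, since setting $Y=(X\mid0)$ and $Z=(\mathrm{Id}_n\mid0)$ recovers $f$ from $\pi f$.

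Each monomial of $\pi f$ has the same shape in $Y$ as in $Z$. So on $P_r$ we can write
$$\pi=\sum_{|\alpha|=r}\pi_\alpha,\qquad \pi_\alpha:P_r\to k[Y]_\alpha\otimes k[Z]_\alpha.$$
Each $\pi_\alpha$ is equivariant and preserves both weights. Order shapes lexicographically, comparing first coordinates first, and put
$$F_{\le\alpha}=\bigcap_{\beta>\alpha}\ker\pi_\beta,\qquad F_{<\alpha}=\bigcap_{\beta\ge\alpha}\ker\pi_\beta.$$
These graded submodules form a chain from $0$ to $P_r$, with successive quotients $F_{\le\alpha}/F_{<\alpha}\cong\pi_\alpha(F_{\le\alpha})$. By (2), it suffices to show that
$$\pi_\alpha(F_{\le\alpha})=E_\alpha(Y)\otimes E_\alpha(Z).$$

*The inclusion $\supseteq$.* For $|I|=|K|$, the Cauchy–Binet formula says
$$\pi(\det X_{I,K})=\sum_{|C|=|I|}\det Y_{I,C}\,\det Z_{K,C},$$
where $C$ runs over subsets of $\{1,\dots,N\}$. The right side is $[I]_Y[K]_Z$ plus terms of smaller shape.

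Now take two products $\prod_q[I_q]_Y$ and $\prod_q[K_q]_Z$ of shape $\alpha$, with factors ordered so that $|I_q|=|K_q|$. Put $f=\prod_q\det X_{I_q,K_q}$. The order on shapes is compatible with addition, so
$$f\in F_{\le\alpha}\qquad\text{and}\qquad \pi_\alpha f=\prod_q[I_q]_Y\otimes\prod_q[K_q]_Z.$$

*The inclusion $\subseteq$.* Let $f\in F_{\le\alpha}$ and $1\le c<N$. The substitution $\sigma_c$ in $Y$ turns $YZ^{\mathsf T}$ into $YZ^{\mathsf T}+s\,y_cz_{c+1}^{\mathsf T}$. So does the substitution $z_c\mapsto z_c+s\,z_{c+1}$, which does not touch $Y$. Hence all $Y$-shapes occurring in $\sigma_c\pi f$ are at most $\alpha$.

Fix $d\ge1$. The coefficient of $s^d$ in $\sigma_c\pi_\beta f$ has $Y$-shape $\beta+d(\varepsilon_c-\varepsilon_{c+1})$, where the $\varepsilon_c$ are the unit vectors. These shapes are distinct for distinct $\beta$, so the coefficients cannot cancel one another. For $\beta=\alpha$ the shape exceeds $\alpha$, so that coefficient is zero. Thus $\sigma_c\pi_\alpha f=\pi_\alpha f$.

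Apply Proposition 2 to the coefficient of each monomial in $Z$. This gives $\pi_\alpha f\in E_\alpha(Y)\otimes k[Z]$. By the symmetry between $Y$ and $Z$, also $\pi_\alpha f\in k[Y]\otimes E_\alpha(Z)$. The intersection of these two spaces is $E_\alpha(Y)\otimes E_\alpha(Z)$. ∎

## 5. Proof of the theorem

**(b)** Form $M''$ using the right weight. By definition, $J(\mathcal{PT})$ is spanned by the monomials with a repeated index $j$. That is, $J(\mathcal{PT})=P''$. This subspace is stable under $\mathcal{PT}_n$, as noted in Section 1, and under $M_m$, which preserves right weights. It follows that $M''$ is an $M_m\times\mathcal{PT}_n$-submodule of every graded subquotient module $M$ of $P_r$.

The operation $M\mapsto M/M''$ is exact, because on underlying spaces it just selects certain graded components. Apply it to the filtration of Proposition 3. We obtain a filtration of $(P/J(\mathcal{PT}))_r$ with quotients
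$$L_{\lambda'}(V)\otimes\bigl(L_{\lambda'}(W)/L_{\lambda'}(W)''\bigr)=L_{\lambda'}(V)\otimes\mathcal R(n)^\lambda.$$

**(a)** The ideal $J(\mathcal{IS})$ is spanned by the monomials with a repeated index $i$ or a repeated index $j$. Apply the same exact operation to the filtration in (b), now using the left weight. This is compatible with $\mathcal{PT}_m\times\mathcal{PT}_n$. It turns $P/J(\mathcal{PT})$ into $P/J(\mathcal{IS})$, and $L_{\lambda'}(V)$ into $\mathcal R(m)^\lambda$.

**(c)** The column sums span $(e_1+\dots+e_m)\otimes W$. So they generate the kernel of the surjection $P\to\operatorname{Sym}(U\otimes W)$. This surjection is $\mathfrak S_m\times\mathcal{PT}_n$-equivariant and preserves right weights. Hence
$$P/J(\mathcal T)\cong\operatorname{Sym}(U\otimes W)/\operatorname{Sym}(U\otimes W)''.\tag{4}$$
The right side is the ring in (b), with $U\cong k^{m-1}$ in place of $V$. Apply (b) and restrict along $\mathfrak S_m\to\operatorname{End}(U)$. If $m=1$, then $U=0$ and all the modules in (c) are zero.

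**(d)** This is the usual orbit harmonics argument, as in [Rh, MS]. Let $m=n$ and $\mathbf I=\mathbf I(\mathcal Z_n)$. The polynomials $x_{ij}^2-x_{ij}$ and $x_{ij}x_{i'j}$ with $i\ne i'$ vanish on all three monoids. The products $x_{ij}x_{ij'}$ with $j\ne j'$ vanish on $\mathcal{IS}_n$. The polynomials $\sum_ix_{ij}-1$ vanish on $\mathcal T_n$. Taking top-degree forms gives $J(\mathcal Z)\subseteq\operatorname{gr}\mathbf I$.

For $\mathcal Z=\mathcal{IS}$ or $\mathcal{PT}$, the monomials outside the monomial ideal $J(\mathcal Z)$ are exactly those whose exponent matrix lies in $\mathcal Z_n$. By (4), $P/J(\mathcal T)$ has a monomial basis obtained by choosing at most one of $n-1$ variables in each of $n$ columns. It therefore has dimension $n^n=|\mathcal T_n|$. In all three cases,
$$\dim P/J(\mathcal Z)=|\mathcal Z_n|=\dim P/\mathbf I=\dim P/\operatorname{gr}\mathbf I.$$
The second equality holds because every function on a finite set of points is polynomial. The third holds because $P/\operatorname{gr}\mathbf I$ is the associated graded space of $P/\mathbf I$ for the degree filtration. Hence $J(\mathcal Z)=\operatorname{gr}\mathbf I$. ∎
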